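\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eng}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cloc}{\mathcal{C}_{\mathrm{loc}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\title[Geodesic spaces of Dirichlet and resistance forms]{The geodesic spaces induced by Dirichlet and resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

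\begin{document}

\begin{abstract}
Hinz, Kelleher and Teplyaev proved that a local resistance form on a compact space, together with a suitable measure, has a geodesic intrinsic metric. We show that this holds for every strongly local regular Dirichlet form on a compact space and every measure, whatever topology the metric induces. On locally compact spaces we obtain a Hopf--Rinow theorem and, for resistance forms, the length property without completeness. We then determine exactly which spaces occur. In particular, a compact metric space is induced by a local resistance form if and only if it is geodesic and each of its Lipschitz images in $\ell_2$ lies in a Hilbert cube. We also find the infimum of total mass times resistance diameter over all realizations.
\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article is about the geometry of intrinsic metrics. A strongly local regular Dirichlet form $(\eng,\ff)$ on a locally compact space $X$, with energy measures $\Gamma(f)$, and a Radon measure $m$ determine the distance
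\begin{equation}\label{E:dm}
d_m(x,y):=\sup\{f(x)-f(y)\ |\ f\in\ff_{\mathrm{loc}}\cap C(X),\ \Gamma(f)\le m\}.
\end{equation}
Sturm \cite{Stu} proved that it is geodesic in the complete case, and Stollmann \cite{Sto} that it is a length metric also without completeness. Versions without local compactness are \cite[Theorem 3.10]{AGS} and \cite[Theorem 3.24]{DS}. All these results assume that the intrinsic metric induces the topology of $X$. Hinz, Kelleher and Teplyaev \cite[Theorem 3.1 and Corollary 3.1]{HKT} verified this assumption, and so obtained a geodesic space, under the following hypotheses: $\eng$ is a local resistance form, $X$ is compact in the resistance metric $d_R$, and $m$ is energy dominant and admits a coordinate sequence. Our aims are to remove hypotheses from their theorem and to sharpen its conclusion until the converse holds.

We first show that on a compact space $d_m$ is \emph{always} geodesic. No resistance form is needed, $m$ is arbitrary, and $d_m$ need not be continuous. On a locally compact space $d_m$ is geodesic as soon as it separates points and is complete, see Corollary \ref{C:HR}. Both facts come from Theorem \ref{T:geodesic}, which has no hypotheses on $d_m$ and also computes the Connes distance of \cite{HKT} on noncompact spaces. In contrast to the situation of \cite{Sto}, the length property can fail without completeness. Conversely, every lower semicontinuous geodesic metric on a compact space is an intrinsic metric, Theorem \ref{T:lsc}.

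For regular local resistance forms on locally compact spaces completeness is not needed either: $d_m$ is a length pseudometric for every Radon measure $m$, Theorem \ref{T:length}. In the theorem of \cite{HKT}, compactness in $d_R$ can be weakened to boundedness and separability if one passes to the completion. As a by-product, an inequality of Hino \cite{Hi14} for finitely ramified spaces extends to all these forms.

Our main result describes the spaces induced by resistance forms in purely metric terms. For a subset $C$ of a metric space $(X,d)$ write $\osc_Cf:=\sup_Cf-\inf_Cf$ and
\begin{equation}\label{E:K}
K(C):=\sup\Big\{\sum_{i=1}^n(\osc_Cf_i)^2\ \Big|\ n\ge1,\ (f_1,\dots,f_n):X\to\R^n\text{ is $1$-Lipschitz}\Big\},
\end{equation}
where $\R^n$ carries the Euclidean norm. By Theorem \ref{T:main}, \emph{a compact metric space with more than one point arises as in the theorem of \cite{HKT} if and only if it is geodesic and $K(X)<\infty$, and in this case}
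\begin{equation}\label{E:inf}
K(X)=\inf\ m(X)\diam(X,d_R),
\end{equation}
\emph{the infimum being taken over all local resistance forms and measures with $d_m=d$.} The theorem also covers locally compact spaces. For instance, every compact geodesic space of upper box dimension less than two occurs, and in dimension two there are trees that occur and trees that do not.

Several ideas are borrowed. The test function that produces midpoints is that of \cite{Stu} and \cite[Proposition 3.1]{Sto}. The point here is to build it without distance functions, which may be discontinuous. Length distances in the presence of a second topology are studied in \cite{Sa}. The finiteness of $K$ rests on the fact that matrices of energy densities have rank at most one. Results of this kind go back to Kusuoka \cite{Ku} and Hino \cite{Hi13}, see \cite{CM} for recent progress. We derive it from Hino's logarithmic cut-off argument and the structure of planar null sets due to Alberti, Cs\"ornyei and Preiss \cite{ACP}. This second step is a special case of the energy image density theorem of Eriksson-Bique and Murugan \cite{EM}. Our construction of resistance forms starts from a Pietsch type domination argument, as used for Lipschitz maps in \cite{FJ} and for stochastic processes in \cite{Ta}, and it employs Simon's closable part of a quadratic form \cite{Si}.

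Dirichlet forms are treated in Section \ref{S:Dirichlet} and resistance forms in Section \ref{S:resistance}. Section \ref{S:cubes} proves the bound on $K$, and Section \ref{S:converse} the converse. An appendix contains a lemma on planar null sets. For a bilinear expression $Q$ we abbreviate $Q(f,f)$ by $Q(f)$.

\section{Geodesics for local regular Dirichlet forms}\label{S:Dirichlet}

Let $X$ be a locally compact separable metrizable space, $\mu$ a Radon measure of full support, and $(\eng,\ff)$ a strongly local regular Dirichlet form on $L_2(X,\mu)$. Put $\eng_1(f):=\eng(f)+\|f\|^2_{L_2(X,\mu)}$, $\cc:=\ff\cap C_c(X)$ and $\cloc:=\ff_{\mathrm{loc}}\cap C(X)$. We use the following standard facts, see \cite[Sections 1.4 and 3.2]{FOT} and \cite[Theorem 4.3.8]{CF}. Every compact set has a \emph{cut-off function}, i.e. some $\chi\in\cc$ with $0\le\chi\le1$ that equals one on it. The space $\cloc$ consists of the functions that agree near each point with an element of $\cc$. It is an algebra and a lattice, and its compactly supported elements form $\cc$. The energy measures, given by
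\[\int\varphi\,d\Gamma(f)=\eng(\varphi f,f)-\tfrac12\eng(\varphi,f^2),\qquad f,\varphi\in\cc,\]
satisfy $\Gamma(f)(X)=\eng(f)$. They extend to $\cloc$, vanish for constants, obey the chain rule, and
\begin{equation}\label{E:local}
\Gamma(f)=\Gamma(g)\quad\text{on the set }\{f=g\},\qquad f,g\in\cloc.
\end{equation}

Now let $m$ be any nonnegative Radon measure and $\A_m:=\{f\in\cloc\ |\ \Gamma(f)\le m\}$. This set is convex and stable under changing sign and adding constants. By (\ref{E:local}) it is a lattice. Moreover,
\begin{equation}\label{E:cut}
f\in\A_m,\ \ U\text{ open},\ \ f<0\text{ on }\partial U\quad\Longrightarrow\quad\mathbf 1_Uf^+\in\A_m,
\end{equation}
because $\mathbf 1_Uf^+$ agrees near each point with $f^+$ or with zero.

Formula (\ref{E:dm}) defines a lower semicontinuous pseudometric with values in $[0,\infty]$. A pseudometric $d$ of this kind is a \emph{metric in the wide sense} if it separates points. It is \emph{geodesic} if any $x,y$ with $0<L:=d(x,y)<\infty$ are joined by a \emph{geodesic}, that is, a map $\gamma$ on $[0,L]$ with $\gamma(0)=x$, $\gamma(L)=y$ and $d(\gamma(s),\gamma(t))=|s-t|$. Topological terms refer to the original topology of $X$.

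Let $\hat X=X\cup\{\Delta\}$ be the one-point compactification, with $\Delta$ isolated if $X$ is compact. Let $\mathcal L$ be the set of functions on $\hat X$ that are constant near $\Delta$ and restrict to an element of $\A_m$. It has all the stability properties just listed, now with $U$ open in $\hat X$. Set
\[\hat d(x,y):=\sup\{f(x)-f(y)\ |\ f\in\mathcal L\},\qquad\delta(x):=\hat d(x,\Delta),\qquad x,y\in\hat X.\]

\begin{lemma}\label{L:bump}
Let $x\in\hat X$, $0\le r<\infty$, and let $U\subset\hat X$ be an open set containing $\{\hat d(x,\cdot)\le r\}$. Then some nonnegative $u\in\mathcal L$ vanishes outside $U$ and satisfies $u(x)>r$.
\end{lemma}

\begin{proof}
If $U=\hat X$, take a constant. Otherwise choose for each $z\notin U$ some $f_z\in\mathcal L$ with $f_z(x)>r$ and $f_z(z)<0$. Finitely many of the sets $\{f_z<0\}$ cover the compact set $\hat X\setminus U$. If $f$ is the minimum of the corresponding functions, then $u:=\mathbf 1_Uf^+$ is as required by (\ref{E:cut}).
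\end{proof}

\begin{theorem}\label{T:geodesic}
Let $(\eng,\ff)$ be a strongly local regular Dirichlet form and $m$ a Radon measure on $X$.
\begin{enumerate}
\item[(i)] The space $(\hat X,\hat d)$ is complete and geodesic.
\item[(ii)] For $x,y\in X$ we have
\begin{equation}\label{E:min}
\hat d(x,y)=\min\{d_m(x,y),\ \delta(x)+\delta(y)\}.
\end{equation}
If $0<d_m(x,y)<\delta(x)+\delta(y)$, then $x$ and $y$ are joined by a $d_m$-geodesic in $X$.
\item[(iii)] If $d_m$ separates points, then $\delta>0$ on $X$, and convergence in $d_m$ implies convergence in $X$. In particular, $d_m$-geodesics are continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A $\hat d$-Cauchy sequence $(x_n)_n$ has a subsequence $(x_{n_k})_k$ converging in $\hat X$ to some $z$. By lower semicontinuity $\hat d(x_n,z)\le\liminf_k\hat d(x_n,x_{n_k})$, which tends to zero. This proves completeness.

Let $\hat d(x,y)=2r<\infty$. The balls $\{\hat d(x,\cdot)\le r\}$ and $\{\hat d(y,\cdot)\le r\}$ are closed in $\hat X$. Suppose they are disjoint. Then they have disjoint open neighborhoods, and Lemma \ref{L:bump} provides nonnegative $u,v\in\mathcal L$ with $uv=0$, $u(x)>r$ and $v(y)>r$. At each point $h:=u-v$ equals $u$ or $-v$, so $h\in\mathcal L$ by (\ref{E:local}). But $h(x)-h(y)>2r$, a contradiction. Hence $x$ and $y$ have a midpoint. Repeated bisection and completeness give a geodesic.

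(ii) The inequality $\le$ in (\ref{E:min}) is clear. Any nonnegative number smaller than the right hand side can be written as $s+t$ with $s,t\ge0$, where $s<\delta(x)$ or $s=0$, and $t<\delta(y)$ or $t=0$. By Lemma \ref{L:bump} with $U=X$ there are nonnegative $u,v\in\A_m\cap\cc$ with $u(x)\ge s$ and $v(y)\ge t$. Since $s+t<d_m(x,y)$, there is some $f\in\A_m$ with $f(x)\ge s$ and $f(y)\le-t$. The function $(f\wedge u)\vee(-v)\in\A_m$ satisfies the same two inequalities and has compact support. Thus $\hat d(x,y)\ge s+t$, and (\ref{E:min}) follows.

If $0<L:=d_m(x,y)<\delta(x)+\delta(y)$, let $\gamma:[0,L]\to\hat X$ be a $\hat d$-geodesic from $x$ to $y$. For $s\le t$ we have
\[\delta(\gamma(s))+\delta(\gamma(t))\ge\delta(x)-s+\delta(y)-(L-t)>t-s.\]
The case $s=t$ shows that $\gamma$ avoids $\Delta$, and then (\ref{E:min}) gives $d_m(\gamma(s),\gamma(t))=t-s$.

(iii) Let $U\subset X$ be a relatively compact open neighborhood of $x$. Since $\A_m$ separates points and $\partial U$ is compact, a finite minimum as in Lemma \ref{L:bump} yields $f\in\A_m$ with $f(x)>0$ and $f<0$ on $\partial U$. Testing with $\mathbf 1_Uf^+$ we obtain $\delta(x)\ge f(x)$, and $d_m(x,z)\ge f(x)$ for all $z\notin U$.
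\end{proof}

\begin{corollary}\label{C:HR}
Let $(\eng,\ff)$ be a strongly local regular Dirichlet form and $m$ a Radon measure on $X$.
\begin{enumerate}
\item[(i)] If $X$ is compact, then $d_m$ is complete and geodesic.
\item[(ii)] If $d_m$ separates points, the following are equivalent: $d_m$ is complete; $\delta=\infty$ on $X$; all balls $\{d_m(x,\cdot)\le r\}$, $r<\infty$, are compact in $X$. In this case $d_m$ is geodesic.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $\delta=\infty$ on $X$, as is the case if $X$ is compact. By Theorem \ref{T:geodesic} (ii), $d_m$ is geodesic and its closed balls are closed $\hat d$-balls, hence compact. Compactness of balls implies completeness as in the proof of Theorem \ref{T:geodesic} (i).

Finally, suppose $d_m$ separates points and $L:=\delta(x)<\infty$ for some $x\in X$. Then $L>0$, and a $\hat d$-geodesic $\gamma$ from $x$ to $\Delta$ satisfies $\delta(\gamma(t))=L-t$. By (\ref{E:min}), $d_m(\gamma(s),\gamma(t))=|s-t|$ for $s,t<L$. A $d_m$-limit $z\in X$ of $\gamma(t)$ as $t\to L$ would have $\delta(z)=0$, which is impossible. So $d_m$ is not complete.
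\end{proof}

\begin{remark}
In the setting of \cite[Theorem 5.3]{HKT}, with $m=\mu$, the Connes distance is the supremum (\ref{E:dm}) taken over $\A_m\cap\cc$, and it is shown there to equal $d_m$ for compact $X$. This supremum is $\hat d$, so (\ref{E:min}) computes it in general.
\end{remark}

On compact spaces there are no further restrictions on intrinsic metrics. To see this we use a theorem of Matou\v skov\'a \cite{Ma}: if $\varrho$ is a lower semicontinuous metric on a compact Hausdorff space, then any continuous function on a closed subset that is $1$-Lipschitz for $\varrho$ has a continuous $1$-Lipschitz extension to the whole space.

\begin{theorem}\label{T:lsc}
Let $X$ be compact and metrizable, and let $d$ be a metric in the wide sense on $X$. Then $d=d_m$ for some strongly local regular Dirichlet form on $X$ and some Radon measure $m$ if and only if $d$ is lower semicontinuous and geodesic. In this case $m$ can be taken to be the reference measure.
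\end{theorem}

\begin{proof}
Necessity follows from Corollary \ref{C:HR}. Conversely, let $\mathcal B$ be the algebra of continuous $d$-Lipschitz functions. The quoted theorem, applied to the metrics $d\wedge n$ and to two-point sets, shows that $d(x,y)$ is the supremum of $f(x)-f(y)$ over all $1$-Lipschitz $f\in\mathcal B$. Hence $\mathcal B$ is dense in $C(X)$ and geodesics are continuous.

Choose a countable dense family $(x_n,y_n,L_n)$ in the subset $\{(x,y,d(x,y))\ |\ 0<d(x,y)<\infty\}$ of $X^2\times\R$, geodesics $\gamma_n$ from $x_n$ to $y_n$, and $c_n>0$ with $\sum_nc_nL_n<\infty$. Let $\mu$ be the sum of $\sum_nc_n(\gamma_n)_*dt$ and a finite atomic measure of full support, and set
\[\eng(f):=\sum_nc_n\int_0^{L_n}|(f\circ\gamma_n)'|^2dt,\qquad f\in\mathcal B.\]
As a sum of closable forms this is closable in $L_2(X,\mu)$. Its closure is given by the same formula and is a strongly local regular Dirichlet form with $\Gamma(f)=\sum_nc_n(\gamma_n)_*(|(f\circ\gamma_n)'|^2dt)$ for $f\in\cc$. Where defined, $\gamma_k^{-1}\circ\gamma_n$ is an isometry, so it has the form $t\mapsto\pm t+c$. Thus the derivatives of $f$ along two arcs agree up to sign a.e. on their intersection, and $\Gamma(f)\le\mu$ holds exactly if $|(f\circ\gamma_n)'|\le1$ a.e. for all $n$. This is true for $1$-Lipschitz $f\in\mathcal B$. Conversely, it implies $|f(x_n)-f(y_n)|\le L_n$ for all $n$, so that $f$ is $1$-Lipschitz by continuity. Therefore $d_\mu=d$.
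\end{proof}

\begin{examples}
Let $S$ be a circle of length one, $o\in S$ and $T:=\{0,1,\frac12,\frac13,\dots\}$. Collapsing $\{o\}\times T$ in $S\times T$ to a point gives a compact space $Y$. It is a union of circles $S_1,S_2,\dots$ and a limit circle $S_0$, any two of which meet only at $o$. Let $d$ be the path metric of this wedge of circles.
\begin{enumerate}
\item[(i)] The metric $d$ is lower semicontinuous and geodesic, hence an intrinsic metric. It does not induce the topology of $Y$.
\item[(ii)] Let $X:=Y\setminus\{z\}$, where $z\in S_0$ is opposite to $o$. Consider $\mu:=\sum_{n\ge0}2^{-n}ds|_{S_n}$ and the closure of $\sum_{n\geq0}2^{-n}\int_{S_n}|f'|^2ds$, defined on the $d$-Lipschitz functions in $C_c(X)$. Any $f\in\A_\mu$ is $1$-Lipschitz on $S_n$ for $n\ge1$, and by continuity it is $1$-Lipschitz for $d$ on $S_0\setminus\{z\}$. It follows that $d_\mu$ is the restriction of $d$. But any path in $X$ between points of $S_0$ on opposite sides of $z$ passes through $o$. So $d_\mu$ is a bounded metric that is not a length metric, and completeness cannot be omitted in Corollary \ref{C:HR} (ii).
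\end{enumerate}
\end{examples}

\section{Length spaces for regular resistance forms}\label{S:resistance}

A \emph{resistance form} on a set $X$, \cite{Kig}, is a nonnegative symmetric bilinear form $\eng$ on a point separating vector space $\ff$ of real functions with the following properties: $\ff$ contains the constants, and $\eng(f)=0$ exactly for constant $f$; the space $(\ff/\R,\eng)$ is complete; the map $f\mapsto(0\vee f)\wedge1$ preserves $\ff$ and does not increase $\eng$; and the \emph{resistance metric}
\[d_R(x,y):=\sup\{|f(x)-f(y)|^2\ |\ f\in\ff,\ \eng(f)\le1\}\]
is finite.

From now on $X$ is a \emph{connected} locally compact separable metrizable space. We call a resistance form on $X$ \emph{regular} if $\ff\subset C(X)$ and $\cc:=\ff\cap C_c(X)$ is uniformly dense in $C_c(X)$. We call it \emph{local} if $\eng(f,g)=0$ for all $f,g\in\cc$ such that $f$ is constant near $\supp g$. It is not required that $d_R$ induces the topology of $X$. The forms in \cite[Theorem 3.1]{HKT} are regular and local. For compact $X$ connectedness is automatic, since the indicator of an open and closed set would have zero energy.

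Given a regular local resistance form, $d_R$ is bounded on compact sets by the uniform boundedness principle. Fix a Radon measure $\mu$ of full support. Averaging the bound $|f(x)|\le|f(y)|+(d_R(x,y)\eng(f))^{1/2}$ in $y$, we find for each compact $C$ a constant $c_C$ such that
\begin{equation}\label{E:Morrey}
\sup_C|f|^2\le c_C\,\eng_1(f),\qquad f\in\ff\cap L_2(X,\mu).
\end{equation}
Hence $\ff\cap L_2(X,\mu)$ is $\eng_1$-complete, and on the closure $\mathcal D$ of $\cc$ in this space $\eng$ is a strongly local regular Dirichlet form. Section \ref{S:Dirichlet} applies to it, and $\cloc$, $\Gamma$, $\A_m$ and $d_m$ do not depend on $\mu$.

\begin{lemma}\label{L:compact}
For any Radon measure $m$, every uniformly bounded sequence $(f_n)_n\subset\A_m$ has a subsequence that converges locally uniformly to an element of $\A_m$.
\end{lemma}

\begin{proof}
Let $|f_n|\le M$, let $\chi$ be a cut-off function and $g_n:=\chi f_n$. Then $\Gamma(g_n)\le\sigma:=2\chi^2m+2M^2\Gamma(\chi)$, and $\sigma$ is finite. Along a subsequence $g_n$ converges weakly in $\mathcal D$, hence pointwise by (\ref{E:Morrey}), to some $g\in\cc$. For each Borel set $A$ the functional $h\mapsto\Gamma(h)(A)$ is convex and continuous on $\mathcal D$, hence weakly lower semicontinuous. Therefore $\Gamma(g)\le\sigma$, and $\Gamma(g)\le m$ on $\{\chi=1\}$.

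For $\varepsilon>0$ put $u_n:=(|g_n-g|-\varepsilon)^+$. By (\ref{E:local}) we have $\eng(u_n)\le4\sigma(\{|g_n-g|>\varepsilon\})$, so $\eng_1(u_n)\to0$ by dominated convergence. By (\ref{E:Morrey}) $u_n\to0$ uniformly. As $\varepsilon$ was arbitrary, $g_n\to g$ uniformly. A diagonal argument over an exhaustion of $X$ completes the proof.
\end{proof}

\begin{theorem}\label{T:length}
Let $(\eng,\ff)$ be a regular local resistance form and $m$ any Radon measure on $X$.
\begin{enumerate}
\item[(i)] The pseudometric $d_m$ is finite and continuous. If it separates points, it induces the topology of $X$.
\item[(ii)] For all $x,y\in X$, $d_m(x,y)$ is the infimum of the $d_m$-lengths of the continuous paths in $X$ from $x$ to $y$.
\item[(iii)] The set $\A_m$ consists exactly of the functions that are $1$-Lipschitz for $d_m$.
\item[(iv)] If $X$ is compact, the quotient $X_m:=X/\{d_m=0\}$ is a compact geodesic metric space.
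\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $x_n\to x$ and $d_m(x,x_n)>\varepsilon>0$, there are $f_n\in\A_m$ with values in $[0,\varepsilon]$ such that $f_n(x)=0$ and $f_n(x_n)=\varepsilon$. This contradicts Lemma \ref{L:compact}. So $d_m(x,y)\to0$ as $y\to x$. The sets $\{d_m(x,\cdot)<\infty\}$ therefore form an open partition of the connected space $X$, and $d_m$ is finite and continuous. Now use Theorem \ref{T:geodesic} (iii).

(ii) Let $\chi_k$ be cut-off functions for an increasing sequence of compact sets whose interiors cover $X$. Then $u:=\sum_k(1-\chi_k)\in\cloc$ has compact sublevel sets. Choose a point separating sequence $(g_k)_k\subset\cc$ with $\sum_k\eng(g_k)<\infty$ and set
\[m_n:=m+n^{-2}\Big(\Gamma(u)+\sum_k\Gamma(g_k)\Big).\]
Since $u/n$ and all $g_k/n$ lie in $\A_{m_n}$, the distance $d_{m_n}$ separates points and has compact closed balls. By Corollary \ref{C:HR} and Theorem \ref{T:geodesic} (iii), distinct points $x$ and $y$ are joined by a continuous $d_{m_n}$-geodesic. Its $d_m$-length is at most $d_{m_n}(x,y)$.

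It remains to see that $\inf_nd_{m_n}(x,y)\le d_m(x,y)$. If $d_{m_n}(x,y)>a>0$ for all $n$, choose $f_n\in\A_{m_n}$ with values in $[0,a]$, $f_n(x)=a$ and $f_n(y)=0$. By Lemma \ref{L:compact} a subsequence has a limit that belongs to every $\A_{m_k}$, hence to $\A_m$. Thus $d_m(x,y)\ge a$.

(iii) This is a Rademacher type theorem, cf. \cite[Theorem 4.9]{FLW}, and here it has a short proof. Elements of $\A_m$ are $1$-Lipschitz by definition. Let $f$ be $1$-Lipschitz. It is continuous by (i), and as membership in $\A_m$ is a local property, we may assume $|f|\le M$. Let $V_n$ be finite sets increasing to a dense set. For $x,y\in V_n$ some $g_{xy}\in\A_m$ agrees with $(1-\frac1n)f$ at $x$ and $y$. Then $\max_x\min_yg_{xy}\in\A_m$ agrees with $(1-\frac1n)f$ on $V_n$. Truncate at $\pm M$ and apply Lemma \ref{L:compact}.

(iv) This follows from (i) and Corollary \ref{C:HR} (i).
\end{proof}

\begin{remark}\label{R:bounded}\mbox{}
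\begin{enumerate}
\item[(i)] Let $h=(h_1,\dots,h_N)\in\cloc^N$ and $m=\sum_i\Gamma(h_i)$. For unit vectors $e$ we have $e\cdot h\in\A_m$, so $h$ is $1$-Lipschitz for $d_m$. By Theorem \ref{T:length} (ii), the infimum of the Euclidean lengths of $h\circ\gamma$ over all paths $\gamma$ from $x$ to $y$ is at most $d_m(x,y)$. For compact finitely ramified spaces this is \cite[Theorem 2.2]{Hi14}.
\item[(ii)] Let $(\eng,\ff)$ be a resistance form on a set $X_0$ that is separable and bounded in $d_R$, and suppose $\eng(f,g)=0$ whenever $fg=0$. Fix $o\in X_0$ and equip $\ff$ with the Hilbert norm $(\eng(f)+f(o)^2)^{1/2}$. The weak closure $X$ of the point evaluations in the dual space is compact and metrizable. The elements of $\ff$ extend continuously to $X$ and form a point separating vector lattice containing the constants. So we obtain a regular local resistance form on $X$. By Theorem \ref{T:length}, for any finite measure $m$ the completion of $X_0/\{d_m=0\}$ is the compact geodesic space $X_m$.
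\end{enumerate}
\end{remark}

\section{Lipschitz maps and Hilbert cubes}\label{S:cubes}

In this section $(\eng,\ff)$ is again a regular local resistance form on $X$, and we show that its intrinsic metrics obey a second restriction. We write $\Gamma_\sigma(f,g)$ for the density of $\Gamma(f,g)$ with respect to a measure $\sigma$, and $\nabla_1,\nabla_2$ for the partial derivatives in $\R^2$.

\begin{lemma}\label{L:rank}
Let $f_1,f_2\in\cloc$ and let $\sigma$ be a Radon measure with $\Gamma(f_1),\Gamma(f_2)\ll\sigma$. Then $\Gamma_\sigma(f_1)\Gamma_\sigma(f_2)=\Gamma_\sigma(f_1,f_2)^2$ holds $\sigma$-a.e.
\end{lemma}

\begin{proof}
We may assume $f_1,f_2\in\cc$ and $\sigma=\Gamma(f_1)+\Gamma(f_2)$. Put $F:=(f_1,f_2)$, and let $\chi$ be a cut-off function for $C:=\supp F$. Take $\phi\in C_c^\infty(\R^2)$ with $\phi(0)=1$. For $y\in F(C)$ the function $\chi\,\phi(F-y)$ attains the value one on $C$. By (\ref{E:Morrey}) and the chain rule,
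\[c_C^{-1}\le2\int|\nabla\phi(F-y)|^2d\sigma+\int\phi(F-y)^2\,(2\,d\Gamma(\chi)+\chi^2d\mu).\]
Integration in $y$ bounds the area of $F(C)$ by $2c_C(\sigma(X)+\eng_1(\chi))\|\phi\|_{H^1(\R^2)}^2$. Points have zero capacity in the plane, so this bound can be made arbitrarily small. Hence the compact set $F(X)\subset F(C)\cup\{0\}$ has area zero.

By Lemma \ref{L:plane} there are smooth functions $u_n,v_n$ with uniformly bounded gradients that tend to zero uniformly and satisfy $\nabla_1u_n+\nabla_2v_n\ge1$ on $F(X)$. The functions $u_n(F)-u_n(0)\in\cc$ have bounded energies and tend to zero in $L_2(X,\mu)$, hence weakly in $\mathcal D$. The matrix $G:=(\Gamma_\sigma(f_i,f_j))_{i,j}$ is bounded and nonnegative definite, and by the chain rule
\[\int(\nabla_1u_n)(F)\det G\,d\sigma=\int G_{22}\,d\Gamma(u_n(F),f_1)-\int G_{12}\,d\Gamma(u_n(F),f_2)\longrightarrow0.\]
In the same way $\int(\nabla_2v_n)(F)\det G\,d\sigma\to0$. Adding the two limits gives $\int\det G\,d\sigma=0$.
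\end{proof}

\begin{theorem}\label{T:cube}
Let $(\eng,\ff)$ be a regular local resistance form and $m$ any Radon measure on $X$, and define $K$ by (\ref{E:K}) with respect to $d_m$. Then $K(C)<\infty$ for all compact $C\subset X$. If $X$ is compact, then $K(X)\le m(X)\diam(X,d_R)$.
\end{theorem}

\begin{proof}
Let $F=(f_1,\dots,f_n)$ be $1$-Lipschitz. By Theorem \ref{T:length} (iii), $e\cdot F\in\A_m$ for every unit vector $e$. Using a countable dense set of such $e$ we see that $m$-a.e. the eigenvalues of $(\Gamma_m(f_i,f_j))_{i,j}$ lie in $[0,1]$. By Lemma \ref{L:rank} this matrix has rank at most one. So its trace is at most one, that is,
\[\sum_i\Gamma(f_i)\le m.\]
For compact $X$ the claim now follows from $(\osc_Xf_i)^2\le\diam(X,d_R)\,\eng(f_i)$. In general let $\chi$ be a cut-off function for $C$, and assume as we may that $F$ vanishes at some point of $C$. Then $|F|\le M:=\diam(\supp\chi,d_m)<\infty$ on $\supp\chi$, and
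\[\sum_i(\osc_Cf_i)^2\le4c_C\sum_i\eng_1(\chi f_i)\le8c_C\big(m(\supp\chi)+M^2\eng_1(\chi)\big).\qedhere\]
\end{proof}

\begin{remark}
A \emph{Hilbert cube} is a set $\prod_i[-a_i,a_i]\subset\ell_2$ with $\sum_ia_i^2<\infty$. We have $K(C)<\infty$ if and only if every Lipschitz map $X\to\ell_2$ sends $C$ into a Hilbert cube. Indeed, fix $o\in C$. If $K(C)<\infty$, take $a_i=|f_i(o)|+\osc_Cf_i$. If $K(C)=\infty$, choose $1$-Lipschitz maps $F_k$ with $F_k(o)=0$ for which the sum in (\ref{E:K}) exceeds $4^k$. The direct sum of the maps $2^{-k}F_k$ is Lipschitz and sends $C$ into no Hilbert cube.
\end{remark}

\section{Resistance forms with a prescribed metric}\label{S:converse}

We now show that the two restrictions found so far are the only ones. As in \cite{HKT}, a measure $m$ is \emph{energy dominant} if it has full support and $\Gamma(f)\ll m$ for all $f\in\cc$. A \emph{coordinate sequence} is a sequence in $\A_m\cap\cc$ whose span is dense in $\mathcal D$.

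\begin{theorem}\label{T:main}
Let $(X,d)$ be a connected locally compact separable metric space with more than one point. The following are equivalent.
\begin{enumerate}
\item[(i)] $(X,d)$ is a length space, and $K(C)<\infty$ for all compact $C\subset X$.
\item[(ii)] There are a regular local resistance form and a Radon measure $m$ on $X$ with $d_m=d$.
\item[(iii)] There are a form and a measure as in (ii) such that, in addition, $d_R$ induces the topology of $X$, and $m$ is finite, is energy dominant and admits a coordinate sequence.
\end{enumerate}
If these conditions hold and $X$ is compact, then (\ref{E:inf}) is valid, whether the infimum is taken over the pairs in (ii) or over those in (iii).
\end{theorem}

The form will be built from first order operators on the space $\Lip(X)$ of real Lipschitz functions on $(X,d)$. The Lipschitz constant of $f$ is denoted by $\Lip(f)$.

\begin{definition}
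A \emph{gradient} consists of a finite measure space $(\Omega,\nu)$, a measurable map $\pi:\Omega\to X$ and a linear map $\partial:\Lip(X)\to L_2(\Omega,\nu)$ such that
\begin{enumerate}
\item[(G1)] $\pi_*(|\partial f|^2\nu)\le\Lip(f)^2\,\pi_*\nu$,
\item[(G2)] $\partial(\Phi(F))=\nabla\Phi(F)\cdot(\partial f_1,\dots,\partial f_n)$ whenever $\Phi\in C^1(\R^n)$ and both $F=(f_1,\dots,f_n)$ and $\Phi(F)$ are Lipschitz.
\end{enumerate}
Here and below functions on $X$ are regarded as functions on $\Omega$ by means of $\pi$, and $\|\cdot\|$ is the norm of $L_2(\Omega,\nu)$. A gradient is \emph{closable} if $f_n\to0$ locally uniformly and $\|\partial f_n-\omega\|\to0$ imply $\omega=0$. It is \emph{coercive} if for each compact $C$ there is some $\kappa_C$ with $(\osc_Cf)^2\le\kappa_C\|\partial f\|^2$ for all $f\in\Lip(X)$.
\end{definition}

\begin{lemma}\label{L:Pietsch}
Assume (i) of Theorem \ref{T:main}. Then every $z\in X$ has an open neighborhood $B$ for which there are a closable gradient with $\nu(\Omega)=1$ and some $\kappa>0$ such that
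\begin{equation}\label{E:osc}
(\osc_Bf)^2\le\kappa\|\partial f\|^2,\qquad f\in\Lip(X).
\end{equation}
If $X$ is compact, we can take $B=X$ and $\kappa=K(X)$.
\end{lemma}

\begin{proof}
For compact $X$ put $B=C=X$ and $\kappa=K(X)$. Otherwise choose $r>0$ such that the closed ball $C$ of radius $4r$ about $z$ is compact, let $B$ be the open ball $B(z,r)$ and $\kappa:=9K(C)$. On $W:=\{(x,y)\in C\times X\ |\ x\ne y\}$ consider $Df(x,y):=(f(y)-f(x))/d(x,y)$, and for bounded $q:W\to\R$ define the sublinear functional
\[p(q):=\lim_{\varepsilon\to0}\ \sup\{q(x,y)\ |\ (x,y)\in W,\ d(x,y)<\varepsilon\}.\]
We claim that for any Lipschitz map $F=(f_1,\dots,f_n)$,
\begin{equation}\label{E:plocal}
\sum_i(\osc_Bf_i)^2\le\kappa L^2,\qquad\text{where }L^2:=p\Big(\sum_i|Df_i|^2\Big).
\end{equation}
Indeed, $F$ increases the length of a path in $C$ by a factor at most $L$. If $X$ is compact, then $F$ is $L$-Lipschitz by the length property, and (\ref{E:plocal}) follows. Otherwise $F$ is $L$-Lipschitz on $B(z,2r)$, because almost shortest paths between points of this ball stay in $C$. With $\chi:=1\wedge(2-d(z,\cdot)/r)^+$ the map $\chi(F-F(z))$ is $3L$-Lipschitz on $X$ and equals $F-F(z)$ on $B$. Again (\ref{E:plocal}) follows.

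Now set
\[p'(q):=\inf\Big\{p\Big(q+\sum_i|Df_i|^2\Big)-\kappa^{-1}\sum_i(\osc_Bf_i)^2\Big\},\]
the infimum being taken over all finite families in $\Lip(X)$. By (\ref{E:plocal}) we have $-p(-q)\le p'(q)\le p(q)$, and $p'$ is sublinear. The Hahn--Banach theorem gives a linear functional $\Lambda\le p'$. It is positive with $\Lambda(1)=1$, because $\Lambda\le p$. Inserting $q=-|Df|^2$ shows that $(\osc_Bf)^2\le\kappa\Lambda(|Df|^2)$.

Identify the bounded functions on $W$ with the continuous functions on the Stone--\v Cech compactification $\Omega$ of the discrete set $W$. Then $\Lambda$ is given by a probability measure $\nu$ on $\Omega$, and the first coordinate extends to a continuous map $\pi:\Omega\to C$. The operator $D$ satisfies (G1) and (\ref{E:osc}). It also satisfies (G2): as $\nabla\Phi$ is uniformly continuous near $F(C)$, the difference $q$ of the two sides has $p(q^2)=0$, so it vanishes $\nu$-a.e.

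To achieve closability, let $\mathcal N$ be the closed subspace of $L_2(\Omega,\nu)$ consisting of all limits of sequences $Dg_n$ with $g_n\to0$ locally uniformly. For compactly supported $\varphi\in\Lip(X)$ we have $D(\varphi g_n)=\varphi Dg_n+g_nD\varphi$, hence $\varphi\mathcal N\subset\mathcal N$. By approximation this holds for all bounded Borel functions $\varphi$ on $X$. So the orthogonal projection $P$ onto $\mathcal N^\perp$ commutes with multiplication by these functions, and $\partial:=PD$ satisfies (G1) and (G2).

Since $Df-\partial f\in\mathcal N$, each $f\in\Lip(X)$ is the locally uniform limit of Lipschitz functions $h_n$ with $Dh_n\to\partial f$. This proves (\ref{E:osc}) for $\partial$. By a diagonal argument it also shows that $f_n\to0$ and $\partial f_n\to\omega$ imply $\omega\in\mathcal N\cap\mathcal N^\perp=\{0\}$.
\end{proof}

Given a closable coercive gradient, let $\ff$ be the space of locally uniform limits $f$ of sequences $(f_n)_n\subset\Lip(X)$ for which $(\partial f_n)_n$ converges. Put $\partial f:=\lim_n\partial f_n$ and $\eng(f):=\|\partial f\|^2$.

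\begin{lemma}\label{L:form}
The pair $(\eng,\ff)$ is a regular local resistance form with $\ff\subset\cloc$. For $f,g\in\ff$ we have $\partial f=\partial g$ a.e. on $\{f=g\}$ and $\Gamma(f,g)=\pi_*(\partial f\,\partial g\,\nu)$. Compactly supported Lipschitz functions are dense in $\mathcal D$.
\end{lemma}

\begin{proof}
Constants have zero energy by (G1), and coercivity extends to $\ff$. It follows that $\eng$ vanishes only on constants, that $d_R$ is finite and that $\ff/\R$ is complete. By dominated convergence (G2) extends to $\ff$ for all $\Phi$ with bounded gradient. Apply it to functions $\Phi_k\in C^1(\R)$ that converge uniformly and whose derivatives take values in $[0,1]$ and converge pointwise. The choice $\Phi_k(t)\to(0\vee t)\wedge1$ gives the Markov property. The choice $\Phi_k\to0$, $\Phi_k'\to\mathbf 1_{\{0\}}$ gives $\partial f=0$ a.e. on $\{f=0\}$. This implies the assertion about $\{f=g\}$ and locality. Regularity holds because $\Lip(X)\subset\ff\subset C(X)$.

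The Leibniz rule for bounded functions yields the formula for $\Gamma$ on $\cc$. After truncation and multiplication by cut-off functions it yields $\ff\subset\cloc$ and the formula on $\ff$. Finally, let $f\in\cc$ be approximated by $f_n$ as above, and let $\chi$ be a Lipschitz cut-off function for $\supp f$. Then $\chi f_n\to f$ uniformly and $\partial(\chi f_n)=\chi\partial f_n+f_n\partial\chi$ converges, so $\chi f_n\to f$ in $\mathcal D$.
\end{proof}

So far we only know that the resistance metric is locally bounded. The next lemma makes it continuous at an arbitrarily small cost in mass. If $w\ge1$ is a $\pi_*\nu$-integrable function on $X$, then replacing $\nu$ by $w\nu$ gives again a closable coercive gradient. Its form $(\eng',\ff')$ satisfies $\ff'\subset\ff$ and $\eng'\ge\eng$, so its resistance metric $d_R'$ is at most $d_R$.

\begin{lemma}\label{L:weight}
For any $\varepsilon>0$ we can choose $w$ such that $\int w\,d\nu\le\nu(\Omega)+\varepsilon$ and $d_R'$ is continuous.
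\end{lemma}

\begin{proof}
Let $\{o\}=V_1\subset V_2\subset\dots$ be finite sets with dense union, and consider the Hilbert spaces $\ff_n:=\{f\in\ff\ |\ f=0\text{ on }V_n\}$ with inner product $\eng$. Define $g_{n,x}\in\ff_n$ by $\eng(g_{n,x},f)=f(x)$, $f\in\ff_n$, and set
\[\rho_n(x):=g_{n,x}(x)=\eng(g_{n,x})=\sup\{f(x)^2\ |\ f\in\ff_n,\ \eng(f)\le1\}\le d_R(o,x).\]
Each $\rho_n$ is lower semicontinuous. Since $g_{n,x}$ is the projection of $g_{1,x}$ onto $\ff_n$ and $\bigcap_n\ff_n=\{0\}$, we have $\rho_n\to0$ pointwise. The function $g_{n,x}$ is the unique minimizer of $\eng(f)-2f(x)$ on $\ff_n$, so $0\le g_{n,x}\le\rho_n(x)$ by the Markov property. Consequently, for $z\in X$ and $t>0$,
\begin{equation}\label{E:Green}
g_{n,x}(z)=g_{n,z}(x)\le\rho_n(z),\qquad\int_{\{g_{n,x}\le t\}}|\partial g_{n,x}|^2d\nu=\eng(g_{n,x},g_{n,x}\wedge t)\le t.
\end{equation}
Choose $n_k$ such that $A_k:=\{\rho_{n_k}>1/k\}$ satisfies $k\,\pi_*\nu(A_k)\le2^{-k}\varepsilon$, and put $w:=1+\sum_{k\ge1}k\mathbf 1_{A_k}$. On $A_k$ we have $w\ge k$, and outside $A_k$ we have $g_{n_k,x}\le1/k$. Hence (\ref{E:Green}) gives
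\[\int w^{-1}|\partial g_{n_k,x}|^2d\nu\le\frac{d_R(o,x)+1}{k}\qquad\text{for all }x\in X.\]

Let $f\in\ff'$ with $f(o)=0$ and $\eng'(f)\le1$, and let $f_k$ be its $\eng$-projection onto $\ff_{n_k}$. By the Cauchy--Schwarz inequality,
\[f_k(x)^2=\eng(f,g_{n_k,x})^2\le(d_R(o,x)+1)/k.\]
The remainder $f-f_k$ lies in the unit ball of $\ff_1\ominus\ff_{n_k}$, a finite dimensional space of continuous functions, and this ball is equicontinuous. As $d_R(o,\cdot)$ is locally bounded and $k$ is arbitrary, the family of all such $f$ is equicontinuous. This means that $d_R'$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (iii) implies (ii). By Theorems \ref{T:length} and \ref{T:cube}, (ii) implies (i) and the inequality $\le$ in (\ref{E:inf}).

Assume (i) and let $\varepsilon>0$. Cover $X$ by countably many neighborhoods as in Lemma \ref{L:Pietsch}, using only $B=X$ in the compact case, and take the corresponding gradients. Next let $Z\subset X$ be countable and dense. For all distinct $x,y\in Z$ and all $n$ choose a unit speed path $\gamma:[0,L]\to X$ from $x$ to $y$ with $L<d(x,y)+1/n$. Each of these paths defines a closable gradient with $\Omega=[0,L]$, $\nu=dt$, $\pi=\gamma$ and $\partial f=(f\circ\gamma)'$.

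Form the disjoint union of all these gradients, multiplying their measures by positive constants so that the total mass is finite. In the compact case leave the first measure unchanged and give the paths total mass $\varepsilon$. The result is a closable gradient. It is coercive by (\ref{E:osc}), since any two members of an open cover of a connected space are linked by a finite chain of overlapping members. Apply Lemma \ref{L:weight}, and denote the reweighted objects again by $\nu$, $(\eng,\ff)$ and $d_R$. We have obtained a regular local resistance form with continuous $d_R$, and in the compact case
\begin{equation}\label{E:bounds}
\nu(\Omega)\le1+2\varepsilon,\qquad\diam(X,d_R)\le K(X).
\end{equation}
Testing with distance functions and using (G1) gives $d^2\le\nu(\Omega)\,d_R$. Hence $d_R$ induces the topology of $X$.

Put $\sigma:=\pi_*\nu$, and let $\theta\le1$ be the $\sigma$-essential supremum of the family $\{\Gamma_\sigma(f)\ |\ \Lip(f)\le1\}$. Then $\theta=\sup_k\Gamma_\sigma(f_k)$ for some sequence of $1$-Lipschitz functions $f_k$. We define
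\[m:=\theta\sigma.\]
All $1$-Lipschitz functions belong to $\A_m$, so $d\le d_m$. By the density statement in Lemma \ref{L:form}, all energy measures are absolutely continuous with respect to $m$, and there is a coordinate sequence. Each nonempty open set supports a nonconstant Lipschitz function, which has positive energy. So $m$ has full support.

To prove $d_m\le d$, let $f\in\A_m$ and let $\gamma:[0,L]\to X$ be one of the chosen paths. Take $g\in\cc$ equal to $f$ near the image of $\gamma$. On $S_k:=\{\Gamma_\sigma(f_k)>0\}$ put $b_k:=\Gamma_\sigma(g,f_k)/\Gamma_\sigma(f_k)$. By Lemma \ref{L:rank} we have $b_k^2\,\Gamma_\sigma(f_k)=\Gamma_\sigma(g)$ on $S_k$, and therefore
\[\int_{\pi^{-1}(S_k)}|\partial g-b_k\partial f_k|^2d\nu=\int_{S_k}\big(\Gamma_\sigma(g)-b_k^2\,\Gamma_\sigma(f_k)\big)\,d\sigma=0.\]
As $\partial f_k=0$ a.e. outside $\pi^{-1}(S_k)$, it follows that
\[|\partial g|^2\,\Gamma_\sigma(f_k)=|\partial f_k|^2\,\Gamma_\sigma(g)\qquad\nu\text{-a.e. on }\Omega.\]
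On the part $[0,L]$ of $\Omega$ we have $|\partial f_k|\le1$ and $\Gamma_\sigma(g)\le\theta$ a.e. Taking the supremum over $k$ gives $|\partial g|^2\theta\le\theta$ there. Where $\theta=0$ we have $\Gamma_\sigma(g)=0$ and hence $\partial g=0$ a.e. Thus $|\partial g|\le1$ a.e. on $[0,L]$. By the definition of $\ff$, the function $f\circ\gamma=g\circ\gamma$ is absolutely continuous with derivative $\partial g$. So $|f(\gamma(0))-f(\gamma(L))|\le L$. Consequently $f$ is $1$-Lipschitz on $Z$, and by continuity on $X$. This proves $d_m=d$ and (iii).

Finally, for compact $X$, (\ref{E:bounds}) yields $m(X)\diam(X,d_R)\le(1+2\varepsilon)K(X)$, which completes the proof of (\ref{E:inf}).
\end{proof}

\begin{remark}
By Theorems \ref{T:length} and \ref{T:cube}, the compact spaces $X_m$ that come from degenerate measures, or from merely bounded resistance metrics as in Remark \ref{R:bounded} (ii), are geodesic with $K(X_m)<\infty$. Unless it is a point, each of them is therefore also induced by another form and another measure that satisfy all hypotheses of \cite[Theorem 3.1]{HKT}.
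\end{remark}

The constant $K(X)$ can be estimated by covering numbers. The upper bound below is the classical chaining estimate, cf. \cite{Pi}.

\begin{corollary}\label{C:entropy}
Let $(X,d)$ be a compact geodesic space of diameter $a>0$, and let $N(r)$ be the least number of closed balls of radius $r$ that cover it. Then
\[\sup_{0<r\le a/2}r^2N(2r)\le K(X)\le64\Big(\int_0^aN(r)^{1/2}dr\Big)^2.\]
In particular, $d$ is an intrinsic metric of a local resistance form with $(X,d_R)$ compact if the upper box dimension of $X$ is less than two, and it is not if this dimension exceeds two.
\end{corollary}

\begin{proof}
For the lower bound use $f_i:=(r-d(x_i,\cdot))^+$, where the $x_i$ form a maximal $2r$-separated set. For the upper bound let $r_k:=2^{-k}a$ and let $T_k$ be an $r_k$-net with $N(r_k)$ points, so that $T_0$ is a single point. For $t\in T_k$, $k\ge1$, choose $t'\in T_{k-1}$ with $d(t,t')\le r_{k-1}$. If $(f_1,\dots,f_n)$ is $1$-Lipschitz, then
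\[\osc_Xf_i\le2\sum_{k\ge1}\Big(\sum_{t\in T_k}|f_i(t)-f_i(t')|^2\Big)^{1/2},\]
and Minkowski's inequality gives $K(X)^{1/2}\le2\sum_{k\geq1}r_{k-1}N(r_k)^{1/2}\le8\int_0^aN(r)^{1/2}dr$. Now apply Theorem \ref{T:main}.
\end{proof}

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] The planar Sierpinski carpet with its Euclidean path metric has box dimension $\log8/\log3<2$. So this path metric is exactly an intrinsic metric of some local resistance form for which the carpet is compact.
\item[(ii)] Let $s>0$, and let $X$ be the completion of the rooted metric tree in which every vertex has four children and the edges of generation $k\ge1$ have length $\ell_k=2^{-k}k^{-s}$. Then $N(\ell_k)$ is comparable to $4^k$. So $X$ has box dimension two, and $K(X)<\infty$ for $s>1$ by Corollary \ref{C:entropy}. For a vertex $\xi$ of generation $n$ let $f_\xi$ be a continuous function with slope $2^{k-n}$ on the $k$-th edge of the arc from the root to $\xi$ and slope zero on all other edges. These $4^n$ functions form a $1$-Lipschitz map, whence $K(X)\ge(\sum_{k\le n}k^{-s})^2$. Therefore $X$ is induced by a regular local resistance form if and only if $s>1$.
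\end{enumerate}
\end{examples}

\section{Appendix}

The following lemma is a version of the covering theorem and the width functions of \cite{ACP}. We include a proof.

\begin{lemma}\label{L:plane}
Let $E\subset\R^2$ be a compact set of area zero and $\varepsilon>0$. There are smooth functions $u,v:\R^2\to[0,\varepsilon]$ with partial derivatives bounded by $2$ in absolute value such that $\nabla_1u+\nabla_2v\ge1$ on $E$.
\end{lemma}

\begin{proof}
Let $P$ be the set of points of $\eta\mathbb Z^2$ at distance less than $\eta$ from $E$, and let $N$ be their number. Since $N\eta^2\to0$ as $\eta\to0$, we may assume $16\eta\sqrt N\le\varepsilon$. Order $P$ by writing $p\prec q$ if $q_1-p_1>|q_2-p_2|$, and remove chains with more than $\sqrt N$ elements as long as possible. The remaining set $P_1$ has no chain with more than $\sqrt N$ elements. The removed set $P_2$ is a union of at most $\sqrt N$ chains, so it has no antichain with more than $\sqrt N$ elements. Let $U_i$ be the open $\eta$-neighborhood of $P_i$. Then $E\subset U_1\cup U_2$.

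Let $H$ be the set of $\frac12$-Lipschitz functions on $\R$, and let $h\in H$. If $t'-t\ge8\eta$ and the points $(t,h(t))$ and $(t',h(t'))$ are at distance less than $\eta$ from $p$ and $p'$, respectively, then
\[p_1'-p_1>t'-t-2\eta\ge\tfrac12(t'-t)+2\eta>|p_2'-p_2|,\]
so $p\prec p'$. Hence $\{t\ |\ (t,h(t))\in U_1\}$ has no $8\eta$-separated subset with more than $\sqrt N$ points, and its length is at most $16\eta\sqrt N\le\varepsilon$. With the coordinates exchanged the same computation produces antichains, so $\{t\ |\ (h(t),t)\in U_2\}$ also has length at most $\varepsilon$. Set
\[u(z):=\sup_{h\in H}\Big\{\int_{-\infty}^{z_1}\mathbf 1_{U_1}(t,h(t))\,dt-2|z_2-h(z_1)|\Big\}.\]
Then $0\le u\le\varepsilon$, and $u$ is $2$-Lipschitz in each variable. Given $z$ and $h$, modify $h$ to the right of $z_1$ so that it moves to the value $z_2$ with speed $\frac12$ and then stays there. While it moves, the penalty term decreases at rate one. It follows that
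\[u(z_1+s,z_2)-u(z)\ge\int_0^s\mathbf 1_{U_1}(z_1+t,z_2)\,dt,\qquad s>0,\]
that is, $\nabla_1u\ge\mathbf 1_{U_1}$ a.e. Exchanging the coordinates we obtain $v$ with $\nabla_2v\ge\mathbf 1_{U_2}$ a.e. It remains to mollify $u$ and $v$ at a scale smaller than the distance from $E$ to the complement of $U_1\cup U_2$.
\end{proof}

\end{document}
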